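\documentclass{article}
\usepackage[english]{babel}
\usepackage[tbtags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\K}{\mathbb{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Lx}{{\rm L}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\newcommand{\head}[1]{\par\vspace{0.2cm}\noindent\textbf{#1}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\bf\large\MakeUppercase{Reduced Lax triples and scalene Yang--Baxter maps}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

This note derives the scalene Yang--Baxter equation from conditions on products of \emph{two} Lax matrices. Konstantinou-Rizos and Kouloukas \cite{KRK}, following \cite{Veselov,KP-ent}, derive it from the uniqueness of a trifactorisation problem, which they check for three $2\times2$ triples of degree one. Theorem~\ref{main} generalises their criterion, for nonsingular rational Lax matrices, to one that applies even when trifactorisation is never unique. Theorem~\ref{exist} constructs birational scalene maps with Lax matrices of any size and degree. Theorem~\ref{class} classifies all triples of symplectic leaves of the rational Sklyanin bracket with uniquely solvable refactorisation problems, and shows that all of them give scalene Yang--Baxter maps.

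Yang--Baxter maps on symplectic leaves were studied in \cite{RV}. General constructions are known for monic matrix polynomials \cite{Odesskii} and for binomial matrices with commuting leading terms \cite{KP-bin}, while singular leading terms were treated in examples and by limits \cite{KRP,AKP}. Our use of vector bundles and convolution comes from the theory of slices in the affine Grassmannian \cite{BFN,KrP}. In particular, when the matrices behave at infinity like diagonal powers of $\lambda$, the birationality of multiplication proved below is essentially \cite[Prop.~5.6]{KrP}.

Throughout, $\K$ is an algebraically closed field of characteristic zero and $G=\GL_n(\K(\lambda))$, $n\ge2$. For $p\in\mathbb P^1(\K)$, let $G_p$ be the group of matrices that are regular and invertible at $p$, let $G_p^1=\{g\in G_p: g(p)=1\}$, and let $t=\lambda-p$, or $t=1/\lambda$ if $p=\infty$.

\begin{definition}[\cite{KRK}]
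Maps $S,R,T$ of $\X_1\times\X_2$, $\X_1\times\X_3$, $\X_2\times\X_3$ to themselves are \emph{scalene Yang--Baxter maps} if
\begin{equation}\label{YB}
S^{12}\circ R^{13}\circ T^{23}=T^{23}\circ R^{13}\circ S^{12},
\end{equation}
where superscripts indicate the factors of $\X_1\times\X_2\times\X_3$ on which a map acts. Functions $\Lx_i:\X_i\to G$ form a \emph{Lax triple} if each of the three maps $(x,y)\mapsto(u,v)$ on $\X_i\times\X_j$ satisfies
\begin{equation}\label{Lax}
\Lx_i(u)\Lx_j(v)=\Lx_j(y)\Lx_i(x).
\end{equation}
\end{definition}

For birational maps all conditions are imposed at generic points. The triple is then called \emph{strong} if $(u,v)$ is the only solution of \eqref{Lax} for generic $(x,y)$.

\begin{definition}
A \emph{level} is a family of groups $P_p$, $p\in\mathbb P^1(\K)$, each equal either to $G$ or to $\{g\in G_p:g(p)\in Q_p\}$. Here $Q_p$ is $\GL_n(\K)$, the trivial group, a Borel subgroup, or the unipotent radical of a Borel subgroup. The \emph{gauge group} is $H=\bigcap_pP_p$.

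The \emph{type} of $L\in G$ is the family of double cosets $P_pLP_p$, and its \emph{length} at $p$ is $\ell_p(L)=\dim P_pLP_p/P_p$. A product $LM$ is \emph{reduced at $p$} if $\ell_p(LM)=\ell_p(L)+\ell_p(M)$. A Lax triple is \emph{reduced} if, in each equation \eqref{Lax}, the two matrices with the same index have the same type and the products are reduced at every $p$.
\end{definition}

When $P_p$ is $G_p$ or $G_p^1$, these conditions are read off from minors. Write $g=\alpha t^\mu\beta$ in Smith form, with $\alpha,\beta\in G_p$, $t^\mu=\diag(t^{\mu_1},\dots,t^{\mu_n})$ and \emph{exponents} $\mu_1\le\dots\le\mu_n$. The matrix of $k\times k$ minors has an expansion
\[
\wedge^kg=t^{m_k(g)}\bigl(A_k(g)+O(t)\bigr),\qquad A_k(g)\ne0,\quad m_k(g)=\mu_1+\dots+\mu_k .
\]
The length is the codimension of $P_p\cap t^\mu P_pt^{-\mu}$ in $P_p$, so
\begin{equation}\label{length}
\ell_p(g)=\sum_{a<b}|\mu_a-\mu_b|=(n-1)m_n(g)-2\sum_{k<n}m_k(g).
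\end{equation}
Hence $\ell_p$ is subadditive, and $gh$ is reduced at $p$ exactly when $A_k(g)A_k(h)\neq0$ for all $k$. In that case the $m_k$ add and the $A_k$ multiply.

\begin{theorem}\label{main}
Let $(S,R,T)$ have a reduced Lax triple, and let $\hat x$, $\tilde x$ be the images of a point under the two sides of \eqref{YB}. Then there are $g,h\in H$ with
\begin{equation}\label{gauge}
\Lx_1(\tilde x_1)=\Lx_1(\hat x_1)g,\quad
\Lx_2(\tilde x_2)=g^{-1}\Lx_2(\hat x_2)h,\quad
\Lx_3(\tilde x_3)=h^{-1}\Lx_3(\hat x_3).
\end{equation}
Thus $(S,R,T)$ are scalene Yang--Baxter maps whenever \eqref{gauge}, with $g,h\in H$, forces $\hat x=\tilde x$. This is always so if $H=\{1\}$ and the $\Lx_i$ are injective.
\end{theorem}

If $P_p=G$ for all $p$, every Lax triple is reduced and \eqref{gauge} is equivalent to the trifactorisation equation. This case is the theorem of \cite{KRK}. If no $P_p$ equals $G$, then $H=\bigcap_p Q_p$ consists of constant matrices. For parametric maps, injectivity is needed only for fixed values of the parameters.

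\head{Local refactorisation problems.}
The proof rests on two lemmas, both at a fixed point $p$.

\begin{lemma}\label{local}
Let $P$ be $G_p$ or $G_p^1$.
\begin{enumerate}
\item[(i)] The data $m_k(g),A_k(g)$, $1\le k\le n$, determine $G_p^1gG_p^1$.
\item[(ii)] If $gh$ is reduced and $gh=g'h'$ with $g'\in PgP$, $h'\in PhP$, then $g'\in gP$.
\item[(iii)] If $gh$ is not reduced, there are infinitely many $\kappa\in\GL_n(\K)$ such that $g\kappa\in G_p^1gG_p^1$ and $\kappa^{-1}h\in G_p^1hG_p^1$.
\item[(iv)] Let $hh'=ff'$ be reduced products, where $h,f'$ have exponents $\mu$ and $h',f$ have exponents $\nu$. If $gh$ and $gf$ are reduced, so is $g\cdot(hh')$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use repeatedly that $G_p^1$ is normal in $G_p$. The matrix $\pi_k(\mu)=A_k(t^\mu)$ is a coordinate projection. For nondecreasing $\mu$ its range contains $e_1\wedge\dots\wedge e_k$.

(i) It suffices to show that $\alpha t^\mu\beta\in G_p^1t^\mu G_p^1$ if $\alpha,\beta$ are constant and $A_k(\alpha t^\mu\beta)=\pi_k(\mu)$ for all $k$. When $\mu_k<\mu_{k+1}$, the projection $\pi_k(\mu)$ has rank one. Hence $\alpha$ is block upper triangular and $\beta$ is block lower triangular, the blocks being those of equal exponents. Their block unipotent parts fall into $G_p^1$ when moved across $t^\mu$. We may therefore replace $\alpha t^\mu\beta$ by $Dt^\mu$, with $D$ block diagonal and $(\wedge^kD)\pi_k(\mu)=\pi_k(\mu)$. Taking for $k$ the first index of each block in turn gives $D=1$.

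For the other parts we need a normal form. Call $\mu,\rho\in\mathbb Z^n$ \emph{aligned} if $(\mu_a-\mu_b)(\rho_a-\rho_b)\ge0$ for all $a,b$. Take any Smith forms $g=\alpha_1t^\mu\beta_1$ and $h=\alpha_2t^\nu\beta_2$, and a Bruhat decomposition $\beta_1(p)\alpha_2(p)=b^-wb^+$, with $b^-$ lower triangular, $b^+$ upper triangular and $w$ a permutation. Since $t^\mu b^-t^{-\mu}$ and $t^{-\nu}b^+t^\nu$ lie in $G_p$, we obtain
\begin{equation}\label{nf1}
g=\alpha t^\mu\gamma,\qquad h=\gamma^{-1}\sigma t^{w\nu}\beta,\qquad \alpha,\beta,\gamma\in G_p,\quad\sigma\in G_p^1 .
\end{equation}
The factor $\sigma$ does not affect $A_k(h)$. So $gh$ is reduced exactly when $t^\mu t^{w\nu}$ is, which by \eqref{length} means that $\mu$ and $w\nu$ are aligned. In that case some permutation fixes $\mu$ and takes $w\nu$ to $\nu$, so we may assume $w=1$. The matrix $\sigma$ is a product of a lower and an upper triangular element of $G_p$. Absorbing these as we did $b^\pm$, we get
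\begin{equation}\label{nf2}
g=\alpha t^\mu\gamma,\qquad h=\gamma^{-1}t^{\nu}\beta,\qquad \alpha,\beta,\gamma\in G_p .
\end{equation}

(ii) By \eqref{nf2} we may assume $g=t^\mu$, $h=t^\nu$. The product $g'h'$ is also reduced, so $g'=\alpha t^\mu\gamma$ with $\alpha t^{\mu+\nu}\beta=t^{\mu+\nu}$. The order of the entry $\alpha_{ab}$ at $p$ is then at least
$\max(0,\mu_a-\mu_b+\nu_a-\nu_b)\ge\mu_a-\mu_b$.
Hence $t^{-\mu}\alpha t^\mu\in G_p$, and $g'=g\kappa$, $h'=\kappa^{-1}h$ with $\kappa\in G_p$. If $P=G_p^1$, then in addition
\[
\pi_k(\mu)\,{\wedge^k}\kappa(p)=\pi_k(\mu),\qquad {\wedge^k}\kappa(p)\,\pi_k(\nu)=\pi_k(\nu)\qquad\text{for all }k.
\]
The first identities make $\kappa(p)$ lower unitriangular and the second make it upper unitriangular. So $\kappa(p)=1$.

(iii) In \eqref{nf1} there are $a,b$ with $\mu_a>\mu_b$ and $(w\nu)_a<(w\nu)_b$. Both $t^\mu E_{ab}t^{-\mu}$ and $t^{-w\nu}E_{ab}t^{w\nu}$ vanish at $p$. We can thus take $\kappa=\gamma(p)^{-1}(1+\varepsilon E_{ab})\gamma(p)$ for any $\varepsilon\in\K$.

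(iv) Write $hh'=\alpha t^{\mu+\nu}\beta$. By (ii), $h\in\alpha t^\mu G_p$ and $f\in\alpha t^\nu G_p$. So the same permutation $w$ serves for the three products $gh$, $gf$ and $g\cdot(hh')$. The exponents of $g$ are aligned with $w\mu$ and with $w\nu$, hence with $w(\mu+\nu)$.
\end{proof}

Now let $I\subset G_p$ be the preimage of a Borel subgroup, and $I^1$ the preimage of its unipotent radical. We recall standard facts \cite{IM}, \cite[Ch.~5--6]{AB}. The group $G$ is the disjoint union of the cells $IwI$, $w\in W\rtimes\langle\tau\rangle$. Here $W$ is the affine symmetric group, which is a Coxeter group. The element $\tau$ normalises $I$, has length zero, and $\det\tau$ has a simple zero at $p$. The dimension of $IwI/I$ is the Coxeter length $\ell(w)$. Put $\delta(gI,hI)=w$ if $g^{-1}h\in IwI$.
\begin{enumerate}
\item[(B1)] Let $\ell(ww')=\ell(w)+\ell(w')$. Then $\delta(c,c'')=ww'$ if and only if there is a coset $c'$ with $\delta(c,c')=w$ and $\delta(c',c'')=w'$, and this $c'$ is unique. If the lengths do not add, all cells in $IwIw'I$ have length less than $\ell(w)+\ell(w')$.
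\item[(B2)] The map $I^1gI^1/I^1\to IgI/I$ is bijective. If $gh$ is reduced, then $I^1gI^1hI^1=I^1ghI^1$.
\end{enumerate}
A \emph{path} is a sequence $(c_0,c_1,c_2,c_3)$ in $G/I$. Its \emph{shape} is $(w_1,w_2,w_3)$, where $w_k=\delta(c_{k-1},c_k)$. Let $k\in\{1,2\}$ and $w_kw_{k+1}=w'w''$, with lengths adding on both sides. The corresponding \emph{flip} replaces $c_k$ by the unique $c'$ with $\delta(c_{k-1},c')=w'$ and $\delta(c',c_{k+1})=w''$.

The next lemma does not assume that the lengths add in $w_1w_2w_3$. It is a form of Deligne's coherence theorem for braid monoids \cite{Deligne}, extended to all Coxeter groups by rewriting methods in \cite{GGM}. We give a direct proof of the case we need.

\begin{lemma}\label{paths}
Two paths of the same shape that are connected by flips are equal.
\end{lemma}

\begin{proof}
Replace each $gI$ by $g\tau^{-m}I$, where $m$ is the order of $\det g$ at $p$. This takes flips to flips, so we may assume that all $w_k$ lie in $W$.

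Let $s$ be a simple reflection with $\ell(w_ks)>\ell(w_k)$ and $\ell(sw_{k+1})<\ell(w_{k+1})$. The \emph{slide} $(k,s)$ replaces $c_k$ by the unique $c'$ with $\delta(c_k,c')=s$ and $\delta(c',c_{k+1})=sw_{k+1}$. It changes $(w_k,w_{k+1})$ into $(w_ks,sw_{k+1})$. By (B1) it is injective on paths of a given shape. Slides preserve $\sum_k\ell(w_k)$ and increase $2\ell(w_1)+\ell(w_2)$, so every sequence of slides terminates.

Any two slides of one path can be continued to a common path. Consider first $(k,s)$ and $(k,s')$ with $s\ne s'$. Both reflections are left descents of $w_{k+1}$. So $\langle s,s'\rangle$ is finite, and its longest element $w_0$ is a prefix of $w_{k+1}$. Neither is a right descent of $w_k$, so $\ell(w_kw_0)=\ell(w_k)+\ell(w_0)$. Sliding along either reduced word of $w_0$ leads, by (B1), to the same path. Consider next $(1,s)$ and $(2,s')$. Then $w_2=sv$, and the lengths add in $s\cdot v\cdot s'$. Each slide therefore remains available after the other, and they commute by (B1).

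By Newman's diamond lemma, each path slides to a unique terminal path. Two paths related by a flip at $k$ both slide to the path in which $c_k$ is replaced by $c_{k+1}$. So flips preserve the terminal path. Finally, which slides are available depends only on the shape. One sequence of slides thus takes both given paths to their common terminal path, and injectivity shows that they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(x_1,x_2,x_3)$ be the initial point. Put $L_i=\Lx_i(x_i)$, $\hat L_i=\Lx_i(\hat x_i)$ and $\tilde L_i=\Lx_i(\tilde x_i)$. Each side of \eqref{YB} reverses the product $L_3L_2L_1$ in three steps \eqref{Lax}, which preserve types. So
\[
L_3L_2L_1=\hat L_1\hat L_2\hat L_3=\tilde L_1\tilde L_2\tilde L_3 .
\]
It is enough to prove, for every $p$, that
\begin{equation}\label{goal}
\hat L_1P_p=\tilde L_1P_p,\qquad \hat L_1\hat L_2P_p=\tilde L_1\tilde L_2P_p ,
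\end{equation}
since then $g=\hat L_1^{-1}\tilde L_1$ and $h=(\hat L_1\hat L_2)^{-1}\tilde L_1\tilde L_2$ lie in $H$. For $P_p=G$ there is nothing to prove.

Let $P_p$ be $G_p$ or $G_p^1$, and let $S(x_1,x_2)=(u,v)$. The products $L_2L_1=\Lx_1(u)\Lx_2(v)$, $L_3L_2$ and $L_3\Lx_1(u)$ are reduced, because they occur in the Lax equations of $S$, $T$ and $R$. Lemma~\ref{local}(iv) gives $\ell_p(L_3L_2L_1)=\sum_i\ell_p(L_i)$. By subadditivity, all products of consecutive factors in $\hat L_1\hat L_2\hat L_3$ and $\tilde L_1\tilde L_2\tilde L_3$ are reduced. So $\hat L_2\hat L_3$ and $\tilde L_2\tilde L_3$ have the same $m_k$, and also the same $A_k$ if $P_p=G^1_p$. By Lemma~\ref{local}(i) they lie in one double coset. The same holds for $\hat L_1\hat L_2$ and $\tilde L_1\tilde L_2$. Two applications of Lemma~\ref{local}(ii) give \eqref{goal}.

Let $P_p$ be $I$ or $I^1$. Associate with a product $ABC$ the path $(I,AI,ABI,ABCI)$. By (B1) and (B2), each of the six steps \eqref{Lax} is a flip. The paths of $\hat L_1\hat L_2\hat L_3$ and $\tilde L_1\tilde L_2\tilde L_3$ have the same shape, so they coincide by Lemma~\ref{paths}. This is \eqref{goal} for $I$. If $P_p=I^1$, then $\hat L_1$ and $\tilde L_1$ lie in one $I^1$-double coset and agree modulo $I$, so $g=\hat L_1^{-1}\tilde L_1\in I^1$ by (B2). The same argument for $\hat L_2$ and $g\tilde L_2$ gives the second equality in \eqref{goal}.
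\end{proof}

\head{Scalene maps of rational and trigonometric type.}
Let $U^+$ be the upper unitriangular group and $B^-$ the lower triangular group. The \emph{rational level} has one marked point, with $Q_\infty=\{1\}$. The \emph{trigonometric level} has two, with $Q_0=U^+$ and $Q_\infty=B^-$. At all other points $P_p=G_p$. In both cases $H=\{1\}$. Let $\X(L)\subset G$ be the set of all matrices of the same type as $L$.

\begin{theorem}\label{exist}
For either level, $\X(L)$ is a smooth irreducible variety of dimension $\sum_p\ell_p(L)$. Let $L_1,L_2,L_3\in G$. Suppose that at each marked point $p$, and for all $i<j$, the product $L_iL_j$ is reduced and $P_pL_iL_jP_p=P_pL_jL_iP_p$. Then the inclusions $\X(L_i)\subset G$ form a strong Lax triple for birational scalene Yang--Baxter maps.
\end{theorem}

Nothing is assumed at the unmarked points. There the three matrices may have common zeros and poles, with arbitrary Smith forms.

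\begin{proof}
Put $Y(L)=\prod_pP_pLP_p/P_p$. Almost all factors are points, and each factor is an orbit of a connected algebraic group of jets. So $Y(L)$ is smooth and irreducible of dimension $\sum_p\ell_p(L)$. Since $H=\{1\}$, the map $M\mapsto(MP_p)_p$ is injective. We claim that it identifies $\X(L)$ with an open subset of $Y(L)$.

A point $(g_pP_p)_p$ defines a vector bundle $\mathcal E\subset\K(\lambda)^n$ on $\mathbb P^1$, whose stalk at $p$ is generated by the columns of $g_p$. Its degree is zero, because $\det L$ has as many zeros as poles. If the point comes from a matrix in $G$, then $\mathcal E$ is trivial. Triviality is the open condition $H^1(\mathcal E(-1))=0$, and on this open set the global sections vary regularly. A basis of sections is a matrix $M$ with $\alpha_p=M^{-1}g_p\in G_p$ for all $p$. It remains to multiply $M$ on the right by a constant matrix. For the rational level this matrix is $\alpha_\infty(\infty)$. For the trigonometric level it must lie in $\alpha_0(0)U^+\cap\alpha_\infty(\infty)B^-$. It exists exactly when $\alpha_\infty(\infty)^{-1}\alpha_0(0)$ lies in the open set $B^-U^+$, and then it varies regularly. This proves the claim.

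Write $\X_i=\X(L_i)$ and fix $i\ne j$. Let
\[
Z=\prod_pZ_p,\qquad Z_p=\{(gP_p,\,ghP_p):\ g\in P_pL_iP_p,\ h\in P_pL_jP_p\}.
\]
This is a bundle over $Y(L_i)$ with fibre $Y(L_j)$, so it is irreducible. The map $(u,v)\mapsto(uP_p,uvP_p)_p$ identifies $\X_i\times\X_j$ with the set of points both of whose components come from matrices in $G$. This set is open by the argument above, and it contains $(L_i,L_j)$.

Let $Z'\subset Z$ be the set where $gh$ is reduced at all $p$. At a marked point this is no condition, and $gh$ always lies in $C_p=P_pL_iL_jP_p$, by Lemma~\ref{local}(i) or by (B1) and (B2). At an unmarked point let $\mu,\nu$ be the exponents of $L_i,L_j$. There the condition is that all $A_k(g)A_k(h)$ are nonzero. It is open, it holds for $(t^\mu,t^\nu)$, and it says that $gh\in C_p=G_pt^{\mu+\nu}G_p$. So $Z'$ is open and dense in $Z$.

The second component defines a morphism $Z'\to\prod_pC_p/P_p$. It is surjective because $P_p$ acts transitively on $C_p/P_p$. It is injective by Lemma~\ref{local}(ii), (B1) and (B2). In characteristic zero it is therefore birational. Since $Z'$ meets $\X_i\times\X_j$, the set $\X_{ij}$ of matrices of type $(C_p)_p$ is nonempty. We conclude that multiplication $\X_i\times\X_j\dashrightarrow\X_{ij}$ is birational, and that an element of $\X_{ij}$ has at most one factorisation.

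The cosets $C_p$ are symmetric in $i,j$, so $\X_{ij}=\X_{ji}$. Hence $uv=yx$ has exactly one solution for generic $(x,y)$, and it defines a birational map of $\X_i\times\X_j$. The resulting Lax triple is reduced, and Theorem~\ref{main} gives \eqref{YB}.
\end{proof}

For the rational level the hypothesis is also necessary. Recall the Sklyanin bracket
\begin{equation}\label{Skl}
\{L(\lambda)\stackrel{\otimes}{,}L(z)\}=\Bigl[\frac{\Pi}{\lambda-z},\,L(\lambda)\otimes L(z)\Bigr],\qquad \Pi(\xi\otimes\eta)=\eta\otimes\xi,
\end{equation}
for which matrix multiplication is a Poisson map. The first statement below was proved for monic polynomials in \cite{Shapiro}.

\begin{theorem}\label{class}
For the rational level, the varieties $\X(L)$ are the symplectic leaves of \eqref{Skl} in $G$. Let $\X_i=\X(L_i)$, $i=1,2,3$, and let $A^i_k$ be the leading coefficient of $\wedge^kL_i$ at $\lambda=\infty$. The following are equivalent.
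\begin{enumerate}
\item[(a)] For each $i<j$ there is a pair $(x,y)\in\X_i\times\X_j$ for which $uv=yx$ has a finite nonempty set of solutions $(u,v)\in\X_i\times\X_j$.
\item[(b)] $A^i_kA^j_k=A^j_kA^i_k\neq0$ for all $i<j$ and $1\le k\le n$.
\item[(c)] The three leaves form a strong Lax triple for birational symplectic scalene Yang--Baxter maps.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathfrak p$ be the sheaf of regular matrix functions on $\mathbb P^1$ that vanish at $\infty$. As $\X(L)$ is open in $Y(L)$, its tangent space at $L$ is the space of global sections of $\mathfrak pL+L\mathfrak p$. For finite $z$ with $L\in G_z$ and a constant matrix $E$, the Hamiltonian vector field of $\tr(EL(z))$ is
\begin{equation}\label{ham}
\frac{L(z)E\,L(\lambda)-L(\lambda)\,EL(z)}{\lambda-z}.
\end{equation}
It has no pole at $z$, so it is such a section. Conversely, let $V$ be any such section. Twist the surjection $\mathfrak p\oplus\mathfrak p\to\mathfrak pL+L\mathfrak p$ by a divisor of many distinct points $z_r$ as above, so that $H^1$ of the kernel vanishes. Then
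\[
V=\sum_r\frac{a_rL(\lambda)-L(\lambda)b_r}{\lambda-z_r}
\]
with constant matrices $a_r,b_r$. Regularity at $z_r$ gives $a_rL(z_r)=L(z_r)b_r$, so each term has the form \eqref{ham}. Thus the Hamiltonian vector fields span exactly the tangent space at every point, and the connected variety $\X(L)$ is a symplectic leaf.

Assume (a), and let $uv=yx$. If $uv$ were not reduced at $\infty$, Lemma~\ref{local}(iii) would give infinitely many solutions $(u\kappa,\kappa^{-1}v)$, since constant factors do not change Smith forms. Hence $A^i_kA^j_k\ne0$. Comparing the coefficients of $t^{m_k(L_i)+m_k(L_j)}$ in $\wedge^k(uv)=\wedge^k(yx)$ gives (b).

Assume (b). By Lemma~\ref{local}(i), Theorem~\ref{exist} applies. Each of the three maps is a composite of one birational multiplication map with the inverse of another, so it is Poisson and therefore symplectic. This gives (c), and (c) clearly implies (a).
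\end{proof}

For $n=2$, condition (b) says only that the leading coefficients commute and have nonzero pairwise products. For $n\ge3$ the higher minors matter. The matrices $\diag(\lambda^2,\lambda,1)$ and $\diag(\lambda^2,1,\lambda)$ satisfy the condition for $k=1$ but not for $k=2$.

\head{NLS type maps of any degree.}
Let $d\ge1$, and let $f\ne0$ be a squarefree polynomial of degree less than $2d$. Consider the polynomial matrices
\[
\X(d,f)=\left\{\begin{pmatrix}A&B\\C&D\end{pmatrix}:\
\begin{array}{l}A\text{ monic of degree }d,\quad \deg B,\deg C,\deg D<d,\\ AD-BC=f\end{array}\right\}.
\]
These matrices are familiar from \cite{BFN}. They form a single leaf, of dimension $2d$ by \eqref{length}, with leading coefficient $E_{11}$. By Theorem~\ref{class}, \emph{any} three sets $\X(d_i,f_i)$ carry birational symplectic scalene Yang--Baxter maps. Any of the three may also be replaced by a constant invertible diagonal matrix. The NLS triple of \cite{KRK}, with its invariants fixed, is the case $\X(1,\lambda+x_3)$, $\X(1,-1)$, $\{\diag(y,1/y)\}$.

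The maps can be computed by linear algebra. Let $yx=\sm{\mathsf A&\mathsf B\\ \mathsf C&\mathsf D}$, $u=\sm{A&B\\C&D}\in\X(d,f)$ and $v=\sm{A'&B'\\C'&D'}\in\X(d',f')$. Multiplying $uv=yx$ by adjugates gives
\[
\mathsf BA'-\mathsf AB'=f'B,\qquad \mathsf CA-\mathsf AC=fC'.
\]
The first equation determines $(A',B',B)$ whenever $\gcd(\mathsf A,f')=\gcd(A',B')=1$. Indeed, its difference $(a,b,c)$ from another solution satisfies $\mathsf A(aB'-bA')=f'(cA'-aB)$. Since $\deg(cA'-aB)<\deg\mathsf A$, both sides vanish, and $\deg a<d'$ then forces $a=b=c=0$. The second equation is its transposed analogue, and $D,D'$ follow from the determinants.

\head{Maps of $H$-type.}
The other two triples of \cite{KRK} also follow from Theorem~\ref{main}. In both, the matrices are polynomial, and their determinants are preserved and are generically squarefree and pairwise coprime. So the conditions at finite points hold with $P_p=G_p$.

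The matrices $\sm{\lambda&ax_1\\a/x_2&\lambda}$ lie in $\lambda G^1_\infty$, so their triple is reduced for the rational level. For the matrices $\sm{x_1&x_1x_2+a-\lambda\\1&x_2}$ take $Q_\infty=U^+$. They lie in $\sm{0&-\lambda\\1&0}P_\infty$ and normalise $P_\infty$, so all lengths at $\infty$ are zero. Here $H=U^+$. The matrices $\Lx_2$ and $\Lx_3$ have $x_1=x_2$, a condition destroyed by left multiplication by any nontrivial element of $U^+$. Thus \eqref{gauge} gives $h=1$ and then $g=1$.

\head{Scalene maps without unique trifactorisation.}
Refactorisation of loops with triangular normalisations underlies the geometric $R$-matrices of \cite{LP,Frieden}. Theorem~\ref{exist} allows cells of positive length at the marked points, and this produces maps to which the criterion of \cite{KRK} does not apply.

Take $n=4$ and the trigonometric level. The permutation $w=s_1s_3s_2$ has length $3$, and $w^2$ is the longest permutation, of length $6$. The matrix $N=(1+E_{12})(1+E_{34})(1+E_{23})$ lies in $U^+\cap B^-wB^-$. Choose six distinct nonzero numbers $a_i,b_i$ and integers $1\le k_i\le3$, and put
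\[
L_i=N\diag(\underbrace{\varphi_i,\dots,\varphi_i}_{k_i},1,\dots,1),\qquad \varphi_i=\frac{1-\lambda/a_i}{1-\lambda/b_i}.
\]
Then $L_i\in P_0\cap P_\infty wP_\infty$. By (B1) and Theorem~\ref{exist}, the varieties $\X_i=\X(L_i)$, of dimensions $3+2k_i(4-k_i)$, form a strong Lax triple for birational scalene Yang--Baxter maps.

However, a product of three factors lies in $G_\infty$, so its length at $\infty$ is at most $6$ rather than $9$. All such products lie in finitely many varieties $\X(M)$ of dimension at most $\sum_i\dim\X_i-3$. Hence \emph{every} trifactorisation problem for this triple has a family of solutions of dimension at least three.

\head{A strong Lax triple that is not Yang--Baxter.}
Unique solvability of \eqref{Lax} does not imply \eqref{YB}; an example without a spectral parameter is given in \cite{KR}. The following example has one, and it shows that preservation of types cannot be dropped from Theorem~\ref{main}. Consider the subgroups
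\[
\Gamma_1=\left\{\sm{1&*\\0&*}\right\},\qquad \Gamma_2=\left\{\sm{*&0\\ *&1}\right\},\qquad \Gamma_3=\left\{\sm{\alpha&\beta\\ \beta&\alpha}\right\}
\]
of $\GL_2(\K)$. They are two-dimensional with trivial pairwise intersections, so the product maps $\Gamma_i\times\Gamma_j\to\GL_2(\K)$, $i\neq j$, are open embeddings. Let $\Lx_i(\gamma,A)=\gamma(\lambda-A)$, where $\gamma\in\Gamma_i$ and $A$ has eigenvalues $a_i,b_i$, all six distinct. The leading terms of \eqref{Lax} define birational maps of $\Gamma_i\times\Gamma_j$. What remains is a refactorisation of monic matrices, which is uniquely and birationally solvable by Theorem~\ref{class}. So the triple is strong. For the rational level its products are reduced and its Smith forms are preserved. Only the leading coefficients change.

Start from $\gamma_1=\sm{1&3\\0&-5}$, $\gamma_2=\sm{1&0\\2&1}$, $\gamma_3=\sm{0&1\\1&0}$. All six steps are defined. Along the left and the right side of \eqref{YB} respectively,
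\[
\gamma_1\mapsto\sm{1&3/5\\0&-16/5}\mapsto\sm{1&-9/5\\0&-22/5},\qquad
\gamma_1\mapsto\sm{1&3\\0&1}\mapsto\sm{1&-3\\0&-8}.
\]
Therefore \eqref{YB} fails.

\vspace{0.2cm}
Each map of Theorem~\ref{exist} preserves the characteristic polynomial of $yx$, since $vu$ is conjugate to $uv=yx$. We do not address Liouville integrability, and for the trigonometric level we claim only that the conditions of Theorem~\ref{exist} are sufficient.

\end{document}
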